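\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-diagonal weights and the spectral gap]{Non-diagonal weights and the exact spectral gap of log-concave measures on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

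\begin{abstract}
We extend the spectral gap criterion of Bonnefont and Joulin from diagonal to arbitrary matrix weights. The new criterion gives the exact gap for every smooth radial log-concave measure on a ball, which answers their question. It remains exact for all nearby domains and potentials, with no symmetry, whereas diagonal weights are never exact there. We also prove that no pointwise identity of this type is exact for all log-concave measures, or even for all uniform measures on convex bodies.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a compact connected domain with smooth boundary and outer unit normal $\eta$. Given a smooth potential $V$, let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-V}$. The spectral gap $\lambda_1(\Omega,\mu)$ is the first positive Neumann eigenvalue of $-L$, where $L=\Delta-\la\nabla V,\nabla\ra$. When $\Omega$ and $V$ are convex, its order of magnitude is known from the recent solution of the KLS conjecture, see \cite{BKL} and the references there. Sharp constants require other tools. The most common ones are pointwise criteria, which go back to Brascamp and Lieb \cite{BL} and to Bakry and \'Emery \cite{BE}.

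Our starting point is the criterion of Bonnefont and Joulin \cite[Theorem 1.1]{BJ}. Write $\LL$ for $L$ acting entrywise, $\J$ for the Jacobian matrix and $\rho$ for the smallest eigenvalue. Let $W$ be a smooth invertible \emph{diagonal} matrix mapping such that
\begin{equation}\label{eq:BJ}
K=\nabla^2V-\LL W\,W^{-1}>0\ \text{ on }\Omega,\qquad \J\eta+\partial_\eta W\,W^{-1}\ge0\ \text{ on }\eta^\perp\text{ along }\dO .
\end{equation}
They prove that, for all $g\in\CC^\infty(\Omega)$,
\begin{equation}\label{eq:GBL}
\Var_\mu(g)\le\int_\Omega\la\nabla g,K^{-1}\nabla g\ra\,d\mu,\qquad\text{hence}\qquad\lambda_1(\Omega,\mu)\ge\inf_\Omega\rho(K).
\end{equation}
Diagonality serves to cancel the skew-symmetric matrices
\[
T_k=W^T\,\partial_kW-\partial_kW^T\,W,\qquad k=1,\dots,d,
\]
which we call the \emph{twist} of $W$. It cannot simply be dropped. On the disc with $V=0$, the rotation of angle $nx_1$ satisfies \eqref{eq:BJ}, in the sense of quadratic forms, with $K=n^2I$ for every $n\ge1$. On the other hand, the natural candidate for an optimal weight is the Jacobian matrix of the first eigenfunctions, and its twist is non-zero already for the uniform measure on a ball. The Appendix of \cite{BJ} ends by asking for a direct proof that, in this example, the twist term is compensated by the non-negative term which the method discards.

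We treat the twist by writing it as a divergence. Three definitions are needed. Put $\partial_j^\mu=\partial_j-\partial_jV$, and denote by $N_k$ the columns of a matrix $N$ and by $\|N\|$ its Hilbert--Schmidt norm.

$\circ$ A \emph{weight} is a smooth matrix mapping $W$ on $\Omega$ which is either invertible everywhere or \emph{tangent}. The latter means that $W$ is invertible in the interior, and that $W^T\eta=0$ and $\partial_\eta\det W\ne0$ on $\dO$.

$\circ$ A \emph{corrector} is a family of smooth matrix mappings $Y_j$ and $C_{jk}=-C_{kj}$, where $1\le j,k\le d$.

$\circ$ A \emph{jet} at $x$ is a pair $(a,N)\in\R^d\times\R^{d\times d}$ such that the matrix $M$ with columns $M_k=\partial_kW\,a+WN_k$ is symmetric. If $x\in\dO$ we also require that $Wa$ is tangent and that $M\eta+\J\eta\,Wa$ is normal to $\dO$.

\noindent To a weight and a corrector we attach two quadratic forms:
\begin{align*}
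\Q(a,N)={}&\la Wa,(\nabla^2V\,W-\LL W)a\ra-\sum_j\la\partial_j^\mu Y_j\,a,a\ra+\|WN\|^2-\sum_{j,k}\la C_{jk}N_j,N_k\ra\\
&+\sum_k\Big\la\Big(T_k-Y_k-Y_k^T-\sum_j\partial_j^\mu C_{jk}\Big)a,N_k\Big\ra,\\
\Q_\partial(a,N)={}&\la Wa,(\J\eta\,W+\partial_\eta W)a\ra+\sum_j\eta_j\Big(\la Y_ja,a\ra+\sum_k\la C_{jk}a,N_k\ra\Big).
\end{align*}

\begin{theo}\label{theo:main}
Consider any weight and any corrector. Let $K$ be a continuous symmetric positive-definite matrix mapping on $\Omega$ such that:
\begin{enumerate}
\item[$(H_1)$] $\Q(a,N)\ge\la Wa,KWa\ra$ for all jets at interior points;
\item[$(H_2)$] $\Q_\partial(a,N)\ge0$ for all jets at boundary points.
\end{enumerate}
Then both inequalities in \eqref{eq:GBL} hold.
\end{theo}

For a diagonal weight and the zero corrector, this gives the theorem of \cite{BJ} with an additional non-negative term in $K$, see Corollary \ref{corol:explicit}. Our main result is that the extended criterion loses nothing on an open set of data. Let $\lambda_{\rm diag}(\Omega,\mu)$ be the supremum of the bounds provided by diagonal weights in \eqref{eq:BJ}, or zero if there is no such weight.

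\begin{theo}\label{theo:sharp}
Let $B\subset\R^d$ be a closed ball centered at the origin and let $V_0$ be a smooth radial convex function on $B$. There are $m\in\mathbb N$ and $\ve>0$ with the following property. If $\Phi:B\to\Omega$ is a smooth diffeomorphism and
\[
\|\Phi-\mathrm{id}\|_{\CC^m(B)}+\|V\circ\Phi-V_0\|_{\CC^m(B)}<\ve,
\]
then $(H_1)$ and $(H_2)$ hold with $K=\lambda_1(\Omega,\mu)\,I$ for some weight and some corrector. By contrast, $\lambda_{\rm diag}(\Omega,\mu)\le\lambda_1(\Omega,\mu)-\ve$.
\end{theo}

In the radial case the corrector is explicit, and this answers the question of \cite{BJ} (Proposition \ref{prop:radial}). The first eigenfunctions of a ball are of course accessible by separation of variables. The advantage of a pointwise proof is that it can be restricted to other domains. For instance, if $V=|x|$ and $\Omega$ is any smooth convex body with the origin in its interior, we obtain the optimal bound $\lambda_1(\Omega,\mu)\ge d/(d+1)^2$ (Corollary \ref{corol:exp}).

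One would like the criterion to be exact for every log-concave measure. This is false, and further integrations by parts cannot repair it. Call a number $\kappa$ \emph{local} if, for all smooth $f$ satisfying the Neumann condition,
\begin{equation}\label{eq:local}
\int_\Omega\big((Lf)^2-\kappa|\nabla f|^2\big)\,d\mu=\int_\Omega q_x(f)\,d\sigma(x).
\end{equation}
Here $\sigma$ is a finite measure, which may charge $\dO$, and $(q_x)$ is a measurable family of non-negative quadratic forms in the derivatives of $f$ at $x$ of orders $1,\dots,m$, for some $m$. Let $\lambda_{\rm loc}(\Omega,\mu)\le\lambda_1(\Omega,\mu)$ be the supremum of the local numbers. Every spectral gap bound given by Theorem \ref{theo:main} is local.

\begin{theo}\label{theo:counter}
For every $d\ge2$ there are a smooth convex body $\Omega\subset\R^d$ and a smooth convex potential $V$ such that $\lambda_{\rm loc}(\Omega,\mu)<\lambda_1(\Omega,\mu)$. For all sufficiently large $d$ one can take $V=0$.
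\end{theo}

Let us say which ideas come from earlier work. Matrix weights with vanishing twist were introduced on $\R^d$ by Arnaudon, Bonnefont and Joulin \cite{ABJ}. A related method, based on a change of metric, is due to Kolesnikov and Milman \cite{KM}. On manifolds without boundary, Huguet \cite{Huguet} allows a non-zero twist at the price of a stronger condition on the zero-order term. The corrector is what avoids this price. Adding a divergence to an integrand is the classical translation, or null Lagrangian, method of the calculus of variations, see \cite{CBFG,FT}. Examples where related relaxations of non-convex problems are not sharp appear in \cite{FT,KR}. What we add is the construction of optimal correctors, and the obstruction in Theorem \ref{theo:counter}.

Section \ref{sect:prelim} contains the proof of Theorem \ref{theo:main}. Section \ref{sect:sharp} treats radial measures, their restrictions and their perturbations. Theorem \ref{theo:counter} is proved in Section \ref{sect:counter}. A standard fact about divergence equations is recalled in the Appendix.

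\section{Preliminary results and proof of Theorem \ref{theo:main}}\label{sect:prelim}

\subsection{Basic material and notation}

Smooth means $\CC^\infty$ up to the boundary, and $\CC_N^\infty(\Omega)$ is the space of smooth $f$ with $\partial_\eta f=0$ on $\dO$. Let $\delta$ be the distance to $\dO$. We extend $\eta$ as $-\nabla\delta$, so that $\J\eta$ is symmetric. Tangential differentiation of the Neumann condition shows that
\begin{equation}\label{eq:neumann}
\nabla^2f\,\eta+\J\eta\,\nabla f\ \text{ is normal to }\dO,\qquad f\in\CC_N^\infty(\Omega).
\end{equation}
On $\dO$, the symbol $\mu$ denotes the surface measure multiplied by the density of $\mu$. Thus $\int_\Omega\sum_j\partial_j^\mu Z_j\,d\mu=\int_\dO\la Z,\eta\ra\,d\mu$ for every smooth vector field $Z$.

We use two known facts. The first is the Bochner--Reilly formula \cite[(2.1)]{BJ}: for $f\in\CC_N^\infty(\Omega)$,
\begin{equation}\label{eq:reilly}
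\int_\Omega(Lf)^2d\mu=\int_\Omega\big(\|\nabla^2f\|^2+\la\nabla f,\nabla^2V\,\nabla f\ra\big)d\mu+\int_\dO\la\nabla f,\J\eta\,\nabla f\ra\,d\mu .
\end{equation}
The second is the duality principle of the $L^2$ method.

\begin{lem}[{\cite[Lemma 2.1]{BJ}}]\label{lem:dual}
Let $K$ be a symmetric positive-definite matrix mapping. If $\int(Lf)^2d\mu\ge\int\la\nabla f,K\nabla f\ra\,d\mu$ for all $f\in\CC_N^\infty(\Omega)$, then \eqref{eq:GBL} holds.
\end{lem}

\subsection{A decomposition for general weights}

We first check that the degeneracy of a tangent weight is harmless. We write $W^{-T}=(W^{-1})^T$.

\begin{lem}\label{lem:tangent}
Let $W$ be a tangent weight.
\begin{enumerate}
\item[(i)] If $F$ is a smooth vector field tangent to $\dO$, then $W^{-1}F$ is smooth on $\Omega$.
\item[(ii)] If $X$ is a smooth matrix mapping vanishing on $\dO$, then $\|W^{-T}X\|\le c_W\|X\|_{\CC^1}$. If $X$ is also skew-symmetric, then $\|W^{-T}XW^{-1}\|\le c_W\|X\|_{\CC^1}$.
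\end{enumerate}
The constant $c_W$ stays bounded when $(\Omega,W)$ converges smoothly to a domain with a tangent weight.
\end{lem}

\begin{proof}
Near a boundary point, choose a smooth orthogonal matrix $O$ with first column $\eta$. The first row of $O^TW$ vanishes on $\dO$, so
\[
W=O\,\diag(\delta,1,\dots,1)\,\widehat W
\]
with $\widehat W$ smooth. It is invertible because $\det W$ has a simple zero on $\dO$. The first entry of $O^TF$ is also divisible by $\delta$, which gives (i). For (ii), note that $W^{-1}=O(1/\delta)$ and $X=O(\delta\|X\|_{\CC^1})$. In $W^{-T}XW^{-1}$, the only term divided by $\delta^2$ is the $(1,1)$ entry of $\widehat W^{-T}X\widehat W^{-1}$, and it vanishes if $X$ is skew-symmetric. Finally, $\widehat W$ converges when the data do.
\end{proof}

\begin{lem}\label{lem:decomp}
Fix a weight and a corrector. Let $f\in\CC_N^\infty(\Omega)$ and $G=W^{-1}\nabla f$. Then $(G,\J G)$ is a jet at every point, and
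\[
\int_\Omega(Lf)^2\,d\mu=\int_\Omega\Q(G,\J G)\,d\mu+\int_\dO\Q_\partial(G,\J G)\,d\mu .
\]
\end{lem}

For an invertible weight and the zero corrector, this is \cite[Lemma 2.2]{BJ}.

\begin{proof}
The field $G$ is smooth by Lemma \ref{lem:tangent}. Put $N=\J G$. Differentiating $\nabla f=WG$ gives $M=\nabla^2f$, so $(G,N)$ is a jet by \eqref{eq:neumann}. Expanding both terms on the left, we find
\[
\|\nabla^2f\|^2-\sum_k\partial_k^\mu\la WG,\partial_kW\,G\ra=\|WN\|^2+\sum_k\la T_kG,N_k\ra-\la WG,\LL W\,G\ra .
\]
Together with \eqref{eq:reilly}, this proves the identity for the zero corrector. In general, set $Z_j=\la Y_jG,G\ra+\sum_k\la C_{jk}G,N_k\ra$. Since $C_{jk}=-C_{kj}$, the second derivatives of $G$ cancel in the divergence of $Z$:
\[
\sum_j\partial_j^\mu Z_j=\sum_j\la\partial_j^\mu Y_j\,G,G\ra+\sum_k\Big\la\Big(Y_k+Y_k^T+\sum_j\partial_j^\mu C_{jk}\Big)G,N_k\Big\ra+\sum_{j,k}\la C_{jk}N_j,N_k\ra .
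\]
Subtract this from the interior integrand and add $\la Z,\eta\ra$ to the boundary integrand.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Lemma \ref{lem:decomp}, conditions $(H_1)$ and $(H_2)$ imply the hypothesis of Lemma \ref{lem:dual}.
\end{proof}

At each point, $(G,\J G)$ is a linear function of the derivatives of $f$ of orders one to three. Hence Lemma \ref{lem:decomp} also shows that $\inf\rho(K)$ is local. For the zero corrector, the best $K$ is explicit.

\begin{corol}\label{corol:explicit}
Let $W$ be any smooth invertible matrix mapping satisfying the boundary condition in \eqref{eq:BJ}. Let $S_k$ and $A_k$ be the symmetric and skew-symmetric parts of $\partial_kW\,W^{-1}$. Define the symmetric matrix $K$ by
\[
\la\xi,K\xi\ra=\la\xi,(\nabla^2V-\LL W\,W^{-1})\xi\ra+\frac14\sum_{j,k}\big((S_k\xi)_j-(S_j\xi)_k\big)^2-\sum_k|A_k\xi|^2 .
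\]
If $K$ is positive definite on $\Omega$, then \eqref{eq:GBL} holds.
\end{corol}

\begin{proof}
Take the zero corrector, so that $(H_2)$ is the assumed boundary condition. With $\xi=Wa$ we have $WN_k=M_k-(S_k+A_k)\xi$ and $\la T_ka,N_k\ra=2\la A_k\xi,WN_k\ra$. Therefore
\[
\|WN\|^2+\sum_k\la T_ka,N_k\ra=\sum_k|M_k-S_k\xi|^2-\sum_k|A_k\xi|^2 .
\]
Minimizing over symmetric $M$ gives $(H_1)$.
\end{proof}

The last term in $K$ is a penalty of the kind found in \cite{Huguet}, and it vanishes for diagonal weights. The middle term is a gain over \eqref{eq:BJ}.

\section{A class of convex bodies on which the criterion is exact}\label{sect:sharp}

\subsection{Radial log-concave probability measures}\label{sect:radial}

Let $\Omega=B$ be the ball of radius $R$ centered at the origin. Write $r=|x|$ and $\omega=x/r$. Assume that $V=V(r)$ is smooth and convex on $B$, so that $V'$ is non-negative and non-decreasing. Let $\lambda$ be the lowest eigenvalue of
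\begin{equation}\label{eq:h}
h''+\Big(\frac{d+1}r-V'\Big)h'+\Big(\lambda-\frac{V'}r\Big)h=0,\qquad h'(0)=0,\qquad h(R)+Rh'(R)=0 .
\end{equation}
This is the ground state equation of a Robin problem with smooth coefficients on a ball of $\R^{d+2}$. Hence $h$ can be taken smooth, even and positive on $[-R,R]$.

The functions $y_i=h(r)x_i$ belong to $\CC_N^\infty(B)$ and satisfy $Ly_i=-\lambda y_i$. In particular $\lambda\ge\lambda_1(B,\mu)>0$. We do not assume that equality holds. Set
\[
p=h'/h,\qquad W=(\nabla y_1|\cdots|\nabla y_d)=h\,(I+rp\,\omega\omega^T).
\]
The convexity of $V$ is used only in the next lemma.

\begin{lem}\label{lem:p}
The function $1+rp$ is positive on $[0,R)$ and has a simple zero at $R$. In particular $W$ is a tangent weight. Moreover $d\,p^2<\lambda$ on $[0,R]$.
\end{lem}

\begin{proof}
The function $g=rh$ satisfies
\[
(r^{d-1}e^{-V}g')'=r^{d-3}e^{-V}(d-1-\lambda r^2)\,g ,
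\]
and $r^{d-1}e^{-V}g'$ vanishes at $0$ and at $R$. It follows that $\lambda R^2>d-1$, that $g'>0$ on $[0,R)$ and that $g''(R)<0$. Since $g'=h(1+rp)$, the first claim is proved.

By \eqref{eq:h}, we have $rp'=(1+rp)V'-(d+1)p-r(\lambda+p^2)$. For either choice of $\gamma=\pm\sqrt{\lambda/d}$, this can be rewritten as
\begin{equation}\label{eq:riccati}
r(p-\gamma)'+\big(d+1+r(p-d\gamma)\big)(p-\gamma)=(1+rp)\big(V'-(d+1)\gamma\big).
\end{equation}
We view \eqref{eq:riccati} as a linear equation for $p-\gamma$, and recall that $p(0)=0$.

If $\gamma<0$, the right-hand side is non-negative and $p-\gamma>0$ near $0$. Hence $p>\gamma$ on $[0,R]$.

If $\gamma>0$, suppose that $p-\gamma$ has a first zero $r_0$. Then $p'(r_0)\ge0$, so $V'(r_0)\ge(d+1)\gamma$. Since $V'$ is non-decreasing, the right-hand side of \eqref{eq:riccati} is non-negative on $[r_0,R]$. This yields $p(R)\ge\gamma$, contradicting $p(R)=-1/R$.
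\end{proof}

Define
\[
\psi(r)=\exp\Big(-\int_0^r\frac{t\,(\lambda-p(t)^2)}{1+tp(t)}\,dt\Big),\qquad s(r)=\frac1{\psi(r)}\int_r^R\frac{p(t)^2}{\lambda-p(t)^2}\,\big(-\psi'(t)\big)\,dt .
\]
By Lemma \ref{lem:p}, $\psi$ is decreasing. Near $R$ it is a positive power of $R-r$ times a smooth positive function. The substitution $t=R-(R-r)\tau$ then shows that $s$ is smooth at $R$. Since $p$ is odd, $s$ is even, and so it defines a smooth function on $B$. As $s(r)$ is an average of $p^2/(\lambda-p^2)$, we obtain
\begin{equation}\label{eq:s}
0\le s<\frac1{d-1}\ \text{ on }[0,R],\qquad\frac{1+rp}r\,s'=(\lambda-p^2)s-p^2 .
\end{equation}
With $(e_j)$ the canonical basis, our corrector is
\begin{equation}\label{eq:C}
Y_j=0,\qquad C_{jk}=s\,W^T(e_ke_j^T-e_je_k^T)\,W .
\end{equation}

\begin{prop}\label{prop:radial}
With these choices, $\sum_j\partial_j^\mu C_{jk}=T_k$ and $\Q_\partial=0$. For every jet, the matrix $P=WN$ is symmetric and
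\begin{equation}\label{eq:Qradial}
\Q(a,N)-\lambda|Wa|^2=(1+s)\|P\|^2-s\,(\tr P)^2\ge\big(1-(d-1)s\big)\|P\|^2 .
\end{equation}
Consequently $\lambda_1(B,\mu)=\lambda$, and the first eigenspace is spanned by $y_1,\dots,y_d$.
\end{prop}

\begin{proof}
Fix $i,l$, and put $u=y_i$, $v=y_l$ and $\Theta=x_ie_l-x_le_i$. We have
\begin{equation}\label{eq:hess}
\begin{gathered}
\nabla y_i=he_i+rh'\omega_i\,\omega,\\
\nabla^2y_i=h'(e_i\omega^T+\omega e_i^T)+\omega_i\big(h'I+(rh''-h')\,\omega\omega^T\big).
\end{gathered}
\end{equation}
It follows that
\begin{gather*}
\big((T_k)_{il}\big)_k=\nabla^2v\,\nabla u-\nabla^2u\,\nabla v=p^2h^2\,\Theta,\\
u\nabla v-v\nabla u=h^2\,\Theta,\qquad\partial_rv\,\nabla u-\partial_ru\,\nabla v=-\frac{1+rp}r\,h^2\,\Theta .
\end{gather*}
Now $(C_{jk})_{il}=s\,(\partial_ku\,\partial_jv-\partial_ju\,\partial_kv)$. Using $Lu=-\lambda u$, $Lv=-\lambda v$ and then \eqref{eq:s}, we get
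\[
\Big(\sum_j\partial_j^\mu(C_{jk})_{il}\Big)_k=\Big(s(\lambda-p^2)-\frac{1+rp}r\,s'\Big)h^2\,\Theta=p^2h^2\,\Theta .
\]
This is the first claim.

On $\partial B$ we have $\sum_j\eta_jC_{jk}=0$, because $W^T\eta=0$. The first term of $\Q_\partial$ vanishes by \eqref{eq:neumann} applied to $\la a,y\ra$. Thus $\Q_\partial=0$.

For a jet, $P=M-\nabla^2\la a,y\ra$ is symmetric, and
\begin{equation}\label{eq:minors}
\sum_{j,k}\la C_{jk}N_j,N_k\ra=s\big((\tr P)^2-\|P\|^2\big).
\end{equation}
Differentiating $Ly_i=-\lambda y_i$ gives $\nabla^2V\,W-\LL W=\lambda W$. This proves the equality in \eqref{eq:Qradial}, and the inequality follows from $(\tr P)^2\le d\|P\|^2$.

Theorem \ref{theo:main} now gives $\lambda_1(B,\mu)=\lambda$. If $f$ is a first eigenfunction, Lemma \ref{lem:decomp} forces $P=0$, so $W^{-1}\nabla f$ is constant.
\end{proof}

In particular, for $f\in\CC_N^\infty(B)$, $G=W^{-1}\nabla f$ and $P=W\,\J G$, one integration by parts gives
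\[
\int_B\Big(\|P\|^2+\sum_k\la T_kG,\partial_kG\ra\Big)d\mu=\int_B\big((1+s)\|P\|^2-s\,(\tr P)^2\big)\,d\mu ,
\]
and the integrand on the right is non-negative. For $V=0$, the left-hand side is the sum considered in the final question of \cite{BJ}.

\subsection{Subdomains and the exponential distribution}

Since \eqref{eq:Qradial} is pointwise, it yields a monotonicity property of the spectral gap.

\begin{corol}\label{corol:mono}
Keep the notation above. Let $\Omega$ be a smooth domain in the interior of $B$ with $0\notin\dO$. Assume that, for all $\xi$ tangent to $\dO$,
\begin{equation}\label{eq:mono}
\la\xi,\J\eta\,\xi\ra+\la\omega,\eta\ra\Big(p\,\big(|\xi|^2-\la\xi,\omega\ra^2\big)+\frac{rp'}{1+rp}\,\la\xi,\omega\ra^2\Big)\ge0 .
\end{equation}
Then the normalized restriction of $\mu$ to $\Omega$ has spectral gap at least $\lambda_1(B,\mu)$.
\end{corol}

\begin{proof}
Restrict $W$ and \eqref{eq:C} to $\Omega$. Only $(H_2)$ has to be checked. For a boundary jet, put $\xi=Wa$ and $H=\nabla^2\la a,y\ra$. Then $P=M-H$ and $\la M\xi,\eta\ra=-\la\xi,\J\eta\,\xi\ra$, so
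\[
\Q_\partial=\la\xi,\J\eta\,\xi\ra+\la H\xi,\eta\ra-s\la P\xi,\eta\ra=(1+s)\big(\la\xi,\J\eta\,\xi\ra+\la H\xi,\eta\ra\big).
\]
Substituting $a=W^{-1}\xi$ in \eqref{eq:hess} gives
\[
H=p\,(\xi\omega^T+\omega\xi^T)+\frac{\la\xi,\omega\ra}{1+rp}\Big(pI+\big(rp'-p(1+rp)\big)\omega\omega^T\Big).
\]
Since $\la\xi,\eta\ra=0$, the form $\Q_\partial$ equals $1+s$ times the left-hand side of \eqref{eq:mono}.
\end{proof}

For $V=r^\alpha/\alpha$ with $1<\alpha<2$, a lower bound valid on all convex bodies around the origin is given in \cite[Proposition 3.3]{BJ}. It tends to zero as $\alpha\to1$. At this endpoint, the non-diagonal weight gives the optimal constant.

\begin{corol}\label{corol:exp}
Let $V=|x|$. For every smooth convex body $\Omega$ with the origin in its interior,
\[
\lambda_1(\Omega,\mu)\ge\frac d{(d+1)^2}.
\]
The constant is optimal in every dimension.
\end{corol}

\begin{proof}
The differential equations in \eqref{eq:h} and \eqref{eq:s} are solved on $(0,\infty)$ by
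\[
h=e^{r/(d+1)},\qquad p=\frac1{d+1},\qquad\lambda=\frac d{(d+1)^2},\qquad s=\frac1{d-1}.
\]
So \eqref{eq:Qradial} holds away from the origin. Condition \eqref{eq:mono} holds because $p'=0$ and $\la\omega,\eta\ra\ge0$.

Both $V$ and $W$ are Lipschitz, and $W$ is invertible. Hence all vector fields whose divergence is integrated in \eqref{eq:reilly} and in Lemma \ref{lem:decomp} are bounded near $0$. Removing a small ball and letting its radius tend to zero, we obtain $\int(Lf)^2d\mu\ge\lambda\int|\nabla f|^2d\mu$ on $\CC_N^\infty(\Omega)$. This space is a core for $L$, since $\nabla V$ is bounded. The inequality therefore applies to a first eigenfunction, and the bound follows.

Finally, the Rayleigh quotient of the odd function $x_1h$ on the ball of radius $R$ tends to $\lambda$ as $R\to\infty$.
\end{proof}

\subsection{Perturbations of the radial case}

A general perturbation splits the first eigenvalue of the ball. We then build $W$ from eigenfunctions with different eigenvalues, and the part $Y$ of the corrector compensates for the splitting.

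\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Consider a sequence of data with $\Phi\to\mathrm{id}$ and $V\circ\Phi\to V_0$ in $\CC^\infty(B)$. We omit the index of the sequence, and limits of functions are taken after composition with $\Phi$. It suffices to find a subsequence along which an optimal corrector eventually exists and $\liminf(\lambda_1-\lambda_{\rm diag})>0$. Let $\lambda,h,y,s$ be the objects of Section \ref{sect:radial} for $(B,V_0)$, and transport $s$ to $\Omega$ by $\Phi$.

\emph{Step 1: the weight.} Let $u=(u_1,\dots,u_d)$ be orthonormal eigenfunctions for the first $d$ positive eigenvalues $\lambda_1\le\dots\le\lambda_d$. By the min-max principle and Proposition \ref{prop:radial}, these eigenvalues tend to $\lambda$. By elliptic regularity, $u\to O_0y$ in $\CC^\infty$ along a subsequence, where $O_0$ is a constant orthogonal matrix and $h$ is suitably normalized. Set
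\[
W=(\nabla u_1|\cdots|\nabla u_d),\quad\Lambda=\diag(\lambda_1,\dots,\lambda_d),\quad D=\Lambda-\lambda_1I,\quad\Gamma=W^TW .
\]
On $\dO$ we have $W^T\eta=0$, hence $\det W=0$. Moreover $\det W$ converges in $\CC^1$ to $\pm h^d(1+rp)$. By Lemma \ref{lem:p}, $W$ is eventually a tangent weight.

The eigenvalue equations give $\nabla^2V\,W-\LL W=W\Lambda$ and $\int\Gamma\,d\mu=\Lambda$. Consequently
\begin{equation}\label{eq:divT}
\sum_k\partial_k^\mu T_k=W^T\LL W-(\LL W)^TW=D\Gamma-\Gamma D .
\end{equation}
Also $\sum_k\eta_kT_k=0$ on $\dO$, by \eqref{eq:neumann} and the symmetry of $\J\eta$.

\emph{Step 2: the corrector.} Lemma \ref{lem:div}(i), applied entrywise, provides symmetric matrices $X_k$ which vanish on $\dO$, are bounded in $\CC^\infty$, and satisfy $\sum_k\partial_k^\mu X_k=\Gamma-\Lambda$. Define $C^0_{jk}$ by formula \eqref{eq:C} with the present $W$, and put
\[
Y_k=X_kD,\qquad E_k=T_k+X_kD-DX_k-\sum_j\partial_j^\mu C^0_{jk}.
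\]
The $E_k$ are skew-symmetric. They tend to zero in $\CC^\infty$, because $D\to0$ and because the first identity of Proposition \ref{prop:radial} is preserved when $W$ is multiplied on the right by a constant matrix.

We claim that $\sum_k\partial_k^\mu E_k=0$ in $\Omega$ and $\sum_k\eta_kE_k=0$ on $\dO$. For the part $T_k+X_kD-DX_k$, this follows from Step 1 and $D\Lambda=\Lambda D$. For the remaining part, recall that $\sum_j\eta_jC^0_{jk}=0$ on $\dO$. So, for every smooth $\phi$,
\[
\int_\Omega\sum_{j,k}\partial_j^\mu C^0_{jk}\,\partial_k\phi\,d\mu=-\int_\Omega\sum_{j,k}C^0_{jk}\,\partial_j\partial_k\phi\,d\mu=0 ,
\]
which proves the claim.

Lemma \ref{lem:div}(ii) now provides skew-symmetric matrices $C^1_{jk}=-C^1_{kj}$ which vanish on $\dO$, tend to zero in $\CC^\infty$, and satisfy $\sum_j\partial_j^\mu C^1_{jk}=E_k$. We take $C=C^0+C^1$.

\emph{Step 3: the two conditions.} Since $Y$ and $C^1$ vanish on $\dO$, we have $\Q_\partial=0$ as in Proposition \ref{prop:radial}. By construction,
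\[
\sum_j\partial_j^\mu Y_j=(\Gamma-\Lambda)D,\qquad T_k-Y_k-Y_k^T-\sum_j\partial_j^\mu C_{jk}=-2X_kD .
\]
For an interior jet, $P=WN=M-\nabla^2\la a,u\ra$ is symmetric. Using \eqref{eq:minors} for $C^0$, we obtain
\begin{align*}
\Q-\lambda_1|Wa|^2={}&\la a,\Lambda Da\ra+(1+s)\|P\|^2-s\,(\tr P)^2\\
&-\sum_{j,k}\la W^{-T}C^1_{jk}W^{-1}P_j,P_k\ra-2\sum_k\la W^{-T}X_kDa,P_k\ra .
\end{align*}
By Lemma \ref{lem:tangent}(ii), $W^{-T}C^1_{jk}W^{-1}\to0$ uniformly and $W^{-T}X_k$ stays bounded. In view of \eqref{eq:s}, there are fixed constants $c_1,c_2>0$ such that eventually
\[
\Q-\lambda_1|Wa|^2\ge\la a,\Lambda Da\ra+c_1\|P\|^2-2c_2|Da|\,\|P\|\ge\la a,\Lambda Da\ra-\frac{c_2^2}{c_1}|Da|^2 .
\]
Since $|Da|^2\le\lambda_1^{-1}(\lambda_d-\lambda_1)\la a,\Lambda Da\ra$ and $\lambda_d-\lambda_1\to0$, the right-hand side is eventually non-negative. This is $(H_1)$ with $K=\lambda_1I$.

\emph{Step 4: diagonal weights.} Suppose that $\diag(w_1,\dots,w_d)$ satisfies \eqref{eq:BJ} with $K\ge\kappa I$. Apply Lemma \ref{lem:decomp}, with this weight and the zero corrector, to each $u_l$, and sum over $l$. This gives
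\begin{align*}
\sum_l\lambda_l(\lambda_l-\kappa)&\ge\int_\Omega\sum_{i,k}\Big|\partial_k\partial_iu-\frac{\partial_kw_i}{w_i}\,\partial_iu\Big|^2d\mu\\
&\ge\int_\Omega\sum_{i,k}\dist(\partial_k\partial_iu,\R\,\partial_iu)^2\,d\mu .
\end{align*}
The last integral does not depend on the $w_i$. Since $\partial_iy\ne0$ in the interior of $B$, Fatou's lemma bounds its lower limit from below by the same integral for $y$. If the latter were zero, $\partial_1y$ would keep the direction $e_1$ that it has at the origin. Then $\partial_1y_2=h'x_1x_2/r$ would vanish identically, contradicting $h'(R)<0$. Thus $\liminf(\lambda_1-\lambda_{\rm diag})>0$.
\end{proof}

\section{Convex bodies on which no local criterion is exact}\label{sect:counter}

If \eqref{eq:local} holds with $\kappa=\lambda_1$, then $q_x$ annihilates all first eigenfunctions. When there are two of them, this determines $q$ almost completely, and we show that the resulting form need not be non-negative in an exponential tail.

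Fix $\alpha=21/20$, so that $\alpha>1$ and $2\alpha^2/9<1/4$. For $\theta\in(0,\alpha/2]$, the model of the tail is the plane equipped with
\[
d\mu_\infty=e^{-\alpha x_1}dx,\qquad L_\infty=\Delta-\alpha\partial_1,\qquad y=(e^{\theta x_1},\,x_2e^{\theta x_1}),\qquad\lambda=\theta(\alpha-\theta).
\]
Then $L_\infty y=-\lambda y$, and $y$ is a diffeomorphism of $\R^2$ onto $\mathbb H=(0,\infty)\times\R$. We write $\Pi$ for the projection on the first two coordinates.

\subsection{Convex bodies with a double eigenvalue and an exponential tail}

We treat two cases together. In case A, the dimension $d\ge2$ is fixed and the potentials are smooth and convex. In case B, the potentials are zero and the dimensions belong to a prescribed infinite set.

\begin{lem}\label{lem:model}
In both cases there exist $\theta\in(\alpha/3,\alpha/2]$, smooth convex bodies $\Omega_n$ with measures $\mu_n$ (multiplied by suitable constants), and pairs $y_n=(u_n,v_n)$ of eigenfunctions for the spectral gap $\lambda^{(n)}$, such that $\lambda^{(n)}\to\lambda$ and, for every disc $U\subset\R^2$:
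\begin{enumerate}
\item[(i)] the image of $\mu_n$ under $\Pi$ tends to $\mu_\infty$ in total variation on $U$;
\item[(ii)] on $\Omega_n\cap\Pi^{-1}U$, the difference $y_n-y\circ\Pi$ tends to zero uniformly, and its gradient tends to zero in $L^4(\mu_n)$.
\end{enumerate}
\end{lem}

The proof uses three known facts.
\begin{enumerate}
\item[(F1)] A log-concave measure on an interval of length $2b$ has spectral gap at least $\pi^2/(4b^2)$. This is the Payne--Weinberger inequality \cite{PW}, in the form recalled in \cite[(3.1)]{BJ}.
\item[(F2)] For smooth convex $\Omega$ and $V$, one has $\|\nabla e^{tL}w\|_\infty\le\|w\|_\infty/\sqrt{2t}$, see \cite{Wang}. Hence an eigenfunction with eigenvalue $\nu$ satisfies $\|\nabla w\|_\infty\le\sqrt{e\nu}\,\|w\|_\infty$, in any dimension.
\item[(F3)] If these data are also invariant under coordinate reflections, some first eigenfunction is odd in some coordinate.
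\end{enumerate}
The last fact is an observation of Klartag \cite{Klartag}. Indeed, if a first eigenfunction $f$ is even in every coordinate, then the $\partial_if$ are centered, and \eqref{eq:reilly} forces them to be extremal in the Poincar\'e inequality.

\begin{proof}
\emph{Step 1: a crossing of eigenvalues.} Let $b>\pi$ and $\beta=\pi/(2b)<1/2$. On the rectangle $\mathcal R=[-\ell,\ell]\times[-b,b]$, with $\ell>1$, consider the convex potentials
\[
V_t=\max\{|x_1|+t|x_2|,\ \alpha|x_1|\},\qquad t\ge0 .
\]
Let $\nu_i(t)$ be the least Rayleigh quotient among functions odd in $x_i$. The minimizer is the ground state of a half rectangle. It is therefore unique up to a factor, of constant sign on $\{x_i>0\}$, and even in the other variable.

On $\{x_1>0\}$ we have $\partial_1V_t\ge1$. For $f$ odd in $x_1$, integration by parts there gives $\int f^2e^{-V_t}\le2\int|f\partial_1f|\,e^{-V_t}$. Since $V_0$ does not depend on $x_2$, we conclude that
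\begin{equation}\label{eq:nu1}
\nu_1(t)\ge1/4>\beta^2=\nu_2(0).
\end{equation}

Next we show that there is $t_0$, depending on $b$ but not on $\ell$, such that
\begin{equation}\label{eq:nu2}
\nu_2(t_0)\ge\alpha^2/4+\beta^2/2 .
\end{equation}
Work on the quarter $\{x_1,x_2>0\}$, with norms and integrals weighted by $e^{-V_t}$. Let $f$ be the minimizer for $\nu_2(t)$, with $\|f\|_2=1$. We may assume $\|\nabla f\|_2\le1$. Let $E=\{tx_2>(\alpha-1)x_1\}$, so that $\nabla V_t=(1,t)$ on $E$ and $\nabla V_t=(\alpha,0)$ elsewhere.

Integrating $\partial_2(f^2e^{-V_t})$ gives $\int_Ef^2\le2/t$. On $\{x_1\le1\}\setminus E$ we have $x_2\le1/t$ and the weight does not depend on $x_2$. As $f(x_1,0)=0$, the integral of $f^2$ over this set is at most $t^{-2}$. With $\phi=\min\{x_1,1\}$, integrating $\partial_1(\phi f^2e^{-V_t})$ now gives
\[
\alpha-O(1/t)\le\int\phi\,\partial_1V_t\,f^2\le\int\phi'f^2+2\|\partial_1f\|_2\le O(1/t)+2\|\partial_1f\|_2 ,
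\]
with absolute implied constants for $t\ge1$. Moreover $\|\partial_2f\|_2\ge\beta$, by (F1) on vertical segments. This proves \eqref{eq:nu2}.

For $t\le t_0$, we have $V_t=\alpha x_1$ on $\{x_1\ge\ell_0\}$, where $\ell_0=t_0b/(\alpha-1)$. Take the test function equal to $e^{\alpha x_1/2}\sin\big(\pi(x_1-\ell_0)/(\ell-\ell_0)\big)$ there, zero for $0\le x_1\le\ell_0$, and odd in $x_1$. It gives
\begin{equation}\label{eq:nu3}
\nu_1(t)\le\alpha^2/4+\pi^2/(\ell-\ell_0)^2 .
\end{equation}
So, for large $\ell$, the difference $\nu_2-\nu_1$ is negative at $t=0$ and positive at $t=t_0$.

\emph{Step 2: smooth bodies.} Fix such $b,t_0,\ell$, and write points of $\R^d$ as $(x,z)\in\R^2\times\R^{d-2}$. Consider the convex body
\[
\Sigma=\{(x,z):x\in\mathcal R,\ |z|\le\varphi(x)/n\}.
\]
In case A, take $\varphi=1$ and the potential $V_t(x)$. In case B, take $d=d_n\to\infty$, $\varphi=1-V_t/(d-2)$ and the zero potential. In both cases the probability measure on $\Sigma$ is the law of $(x,\varphi(x)\zeta/n)$, where $\zeta$ is uniform on the unit ball and independent of $x$. The density of $x$ tends to the normalized $e^{-V_t}$, uniformly in $x$ and in $t\in[0,t_0]$.

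Mollify the gauge of $\Sigma$ and the potential with a radial kernel. We obtain smooth convex bodies inside $\Sigma$ and smooth convex potentials. They are invariant under coordinate reflections and depend continuously on $t$. Choose the kernel so narrow that, for all $t\le t_0$, the new body contains $(1-1/n)\Sigma$ and the measure changes by at most $1/n$ in total variation. Call the new measure $\mu_{n,t}$, and define $\nu_{i,n}(t)$ as before.

Let $t_n\to t$ and $i\in\{1,2\}$. Let $w_n$ be the minimizer for $\nu_{i,n}(t_n)$, with $\|w_n\|_\infty=1$. Test functions depending only on $x$ show that $\limsup\nu_{i,n}(t_n)\le\nu_i(t)$. By (F2), the $w_n$ are uniformly Lipschitz, and we extend them to $\Sigma$ with the same constant. Along a subsequence, $\nu_{i,n}(t_n)\to\nu\le\nu_i(t)$ and $w_n-w\circ\Pi\to0$ uniformly, where $w\neq0$ is Lipschitz on $\mathcal R$ and odd in $x_i$.

The functions $x\mapsto w_n(x,\varphi(x)\zeta/n)$ converge to $w$, uniformly in $x$ and $\zeta$. Their gradients equal $\nabla_xw_n+O(1/n)$ and are bounded, so they converge weakly to $\nabla w$, uniformly in $\zeta$. Expanding the square, we deduce that
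\[
\lim\int|\nabla w_n-\nabla(w\circ\Pi)|^2\,d\mu_{n,t_n}=\nu\int w^2-\int|\nabla w|^2\le\big(\nu-\nu_i(t)\big)\int w^2\le0 ,
\]
where the integrals on the right refer to the normalized $e^{-V_t}$. Hence $\nu=\nu_i(t)$ and $w$ is the minimizer for $\nu_i(t)$. The gradients converge in $L^2$, and also in $L^4$ since they are bounded.

In particular, for large $n$, the continuous function $\nu_{2,n}-\nu_{1,n}$ changes sign on $[0,t_0]$. Let $t_n$ be a zero. By (F1), functions odd in a coordinate of $z$ have Rayleigh quotient at least $\pi^2n^2/4$. So, by (F3), $\nu_{1,n}(t_n)=\nu_{2,n}(t_n)$ is the spectral gap.

Passing to the limit, we find $t\le t_0$ with $\nu_1(t)=\nu_2(t)=:\lambda_\ell$. The two minimizers $u,v$ are limits, in the sense of (ii), of first eigenfunctions of smooth convex data.

\emph{Step 3: the tail.} Choose $u\ge0$ on $\{x_1\ge0\}$ and $v\ge0$ on $\{x_2\ge0\}$. Then translate $\mathcal R$ so that its right side is $\{x_1=0\}$. For $\ell_0-\ell<x_1\le0$, separation of variables gives
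\begin{gather*}
u=\sum_{j\text{ even}}c_j(x_1)\cos(j\beta x_2),\qquad v=\sum_{j\text{ odd}}c_j(x_1)\sin(j\beta x_2),\\
c_j''-\alpha c_j'+(\lambda_\ell-j^2\beta^2)c_j=0,\qquad c_j'(0)=0 .
\end{gather*}
The signs of $u$ and $v$, and the inequality $|\sin j\tau|\le j|\sin\tau|$, imply
\begin{equation}\label{eq:fourier}
|c_j|\le2c_0\quad(j\text{ even}),\qquad|c_j|\le j\,c_1\quad(j\text{ odd}).
\end{equation}
Normalize $c_0(0)=c_1(0)=1$ and let $\ell\to\infty$. By \eqref{eq:nu1} and \eqref{eq:nu3}, along a subsequence $\lambda_\ell\to\bar\lambda\in[1/4,\alpha^2/4]$. By \eqref{eq:fourier}, $u$ and $v$ are locally bounded in $H^{-2}$. By elliptic regularity they converge, along a further subsequence, smoothly on compact subsets of the open half-strip. The limiting coefficients satisfy the same differential equations with $\bar\lambda$, and \eqref{eq:fourier} holds on all of $(-\infty,0]$.

Set $\theta_j=\alpha/2-(\alpha^2/4-\bar\lambda+j^2\beta^2)^{1/2}$, the smaller characteristic exponent. The larger one is positive and $c_j'(0)=0$. So a non-zero $c_j$ is asymptotic to a non-zero multiple of $e^{\theta_jx_1}$ as $x_1\to-\infty$, with an extra factor $|x_1|$ if $j=0$ and $\bar\lambda=\alpha^2/4$. Since $\theta_j$ decreases strictly with $j$, \eqref{eq:fourier} forces $c_j=0$ for $j\ge2$.

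Now move the origin towards $x_1=-\infty$ and renormalize. The pair $(u,v)$ converges to $(e^{\theta_0x_1},\,e^{\theta_1x_1}\sin(\beta x_2)/\beta)$. Finally let $b\to\infty$. Along a subsequence, this pair converges to $y$, with $\theta\le\alpha/2$ and $\theta(\alpha-\theta)\ge1/4>2\alpha^2/9$. Thus $\theta>\alpha/3$. A diagonal extraction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:counter}}

\begin{proof}[Proof of Theorem \ref{theo:counter}]
If the theorem fails, then Lemma \ref{lem:model}, in case A or in case B, provides a sequence with $\lambda_{\rm loc}=\lambda^{(n)}$ for all $n$. Choose local numbers $\kappa_n$ so close to $\lambda^{(n)}$ that
\begin{equation}\label{eq:kappa}
(\lambda^{(n)}-\kappa_n)\Big(1+\int_{\Omega_n}\big(|\nabla u_n|^2+|\nabla v_n|^2\big)d\mu_n\Big)\longrightarrow0 .
\end{equation}
For $f\in\CC_c^\infty(\R^2)$, write $f=\chi\circ y$ and denote derivatives of $f$ by subscripts. Set
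\begin{gather*}
\mathcal E(f)=\int\big((L_\infty f)^2-\lambda|\nabla f|^2\big)d\mu_\infty,\\
P=(\J y)^T\,\nabla^2\chi(y)\,\J y=\begin{pmatrix}f_{11}-\theta f_1&f_{12}-\theta f_2\\f_{12}-\theta f_2&f_{22}\end{pmatrix}.
\end{gather*}

\emph{Step 1: passing to the limit in \eqref{eq:local}.} Fix an open set $\mathcal O$ with compact closure in $\mathbb H$, and an open disc $U$ containing $y^{-1}(\overline{\mathcal O})$. For large $n$, the map $y_n$ avoids $\overline{\mathcal O}$ near $\Pi^{-1}(\partial U)$. So, for all $\chi\in\CC_c^\infty(\mathcal O)$, the function $f^{(n)}=\chi(y_n)\,1_{\Pi^{-1}U}$ belongs to $\CC_N^\infty(\Omega_n)$. With $\tau_n=\J y_n(\J y_n)^T$, we have on $\Pi^{-1}U$
\[
Lf^{(n)}=\tr\big(\tau_n\nabla^2\chi(y_n)\big)-\lambda^{(n)}\la y_n,\nabla\chi(y_n)\ra,\qquad|\nabla f^{(n)}|^2=\la\tau_n\nabla\chi(y_n),\nabla\chi(y_n)\ra .
\]
By Lemma \ref{lem:model}, the left-hand side of \eqref{eq:local} for $f^{(n)}$ tends to $\mathcal E(\chi\circ y)$.

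By the chain rule, $q_x(\chi\circ y_n)$ is a non-negative quadratic form in the derivatives of $\chi$ of orders $1,\dots,m$ at $y_n(x)$. Its coefficients are $\sigma$-integrable, as one sees by applying \eqref{eq:local} to monomials in $y_n$. Restrict to $\Pi^{-1}U$ and push forward by $y_n$. The right-hand side of \eqref{eq:local} becomes
\[
\sum_{1\le|\iota|,|\iota'|\le m}\int_{\mathcal O}\partial^\iota\chi\,\partial^{\iota'}\chi\,d\mathcal A_n^{\iota\iota'},
\]
where $\mathcal A_n$ is a positive semidefinite matrix of finite measures.

For fixed $n$, take for $\chi$ the real and imaginary parts of $\phi\,e^{it\la\zeta,\cdot\ra}$, with $\phi\in\CC_c^\infty(\mathcal O)$ and $\zeta\in\R^2$. Add the two identities and let $t\to\infty$. The left-hand side is $O(t^4)$. If $m>2$, the block of order $m$ of $\mathcal A_n$ therefore vanishes on all the vectors $(\zeta^\iota)_{|\iota|=m}$. These vectors span, so by positivity this block vanishes, together with the corresponding rows and columns. By induction we may take $m=2$.

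The terms in $t^4$ now show that the second-order block, evaluated at $\zeta\zeta^T$, is the image under $y_n$ of $1_{\Pi^{-1}U}\la\tau_n\zeta,\zeta\ra^2\mu_n$. By positivity and Lemma \ref{lem:model}, this block has bounded mass on $\mathcal O$. The trace of the first-order block has mass at most $\int(q_x(u_n)+q_x(v_n))\,d\sigma$, which tends to zero by \eqref{eq:local} and \eqref{eq:kappa}. The mixed block then tends to zero by the Cauchy--Schwarz inequality.

Take a weak limit and return to the variable $x$. We obtain a measure $\mathcal A$, with values in the non-negative quadratic forms on symmetric $2\times2$ matrices, such that
\[
\mathcal E(f)=\int d\mathcal A(P),\qquad f\in\CC_c^\infty(y^{-1}\mathcal O).
\]

\emph{Step 2: the shape of $\mathcal A$.} Oscillating test functions show again that $\mathcal A(\zeta\zeta^T)=|\zeta|^4\mu_\infty$. A quadratic form on symmetric $2\times2$ matrices which vanishes on those of rank one is a multiple of the determinant. Hence $\mathcal A(P)=(\tr P)^2\mu_\infty-(\det P)\,\gamma$ for some signed measure $\gamma$. Taking $P$ traceless, and then $P=I$, gives $0\le\gamma\le4\mu_\infty$.

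Let $\mathcal O$ increase to $\mathbb H$ and take a weak-$*$ limit of the densities. We find a measurable $c:\R^2\to[0,4]$ with
\begin{equation}\label{eq:c}
\mathcal E(f)=\int\big((\tr P)^2-c\det P\big)\,d\mu_\infty,\qquad f\in\CC_c^\infty(\R^2).
\end{equation}
The operators $L_\infty$ and $f\mapsto P$ have constant coefficients, and translations multiply $\mu_\infty$ by constants. So every translate of $c$ satisfies \eqref{eq:c}. Averaging the translates over large squares and taking a weak-$*$ limit, we may assume that $c\in[0,4]$ is constant.

\emph{Step 3: the contradiction.} With respect to $\mu_\infty$, integration by parts gives
\begin{gather*}
\int f_1f_{11}=\frac\alpha2\int f_1^2,\qquad\int f_2f_{12}=-\int f_1f_{22}=\frac\alpha2\int f_2^2,\\
\int(f_{11}f_{22}-f_{12}^2)=-\frac{\alpha^2}2\int f_2^2 .
\end{gather*}
Since $L_\infty f=\tr P-(\alpha-\theta)f_1$, it follows that
\[
\mathcal E(f)=\int(\tr P)^2+(\alpha-\theta)^2\int f_2^2,\qquad\int\det P=-\frac{(\alpha-\theta)(\alpha-2\theta)}2\int f_2^2 .
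\]
Thus \eqref{eq:c} yields $2(\alpha-\theta)=c\,(\alpha-2\theta)\le4(\alpha-2\theta)$, that is, $\theta\le\alpha/3$. This contradicts Lemma \ref{lem:model}.
\end{proof}

The threshold $\theta=\alpha/3$ is exactly the ratio met in Corollary \ref{corol:exp} for $d=2$. The proof gives no explicit dimension for the uniform counterexample. In particular, we do not know whether Theorem \ref{theo:main} is exact for the uniform measure on every planar convex body.

\section{Appendix}

The following statement is standard, see \cite{CDK} for a general theory. We include a proof because we need the dependence on the data.

\begin{lem}\label{lem:div}
Let $\Phi:B\to\Omega$ be a smooth diffeomorphism.
\begin{enumerate}
\item[(i)] If $\phi$ is smooth and $\int\phi\,d\mu=0$, there are smooth functions $X_k$, vanishing on $\dO$, with $\sum_k\partial_k^\mu X_k=\phi$.
\item[(ii)] If $E$ is a smooth vector field tangent to $\dO$ and $\sum_k\partial_k^\mu E_k=0$, there are smooth functions $C_{jk}=-C_{kj}$, vanishing on $\dO$, with $\sum_j\partial_j^\mu C_{jk}=E_k$.
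\end{enumerate}
The solutions depend linearly on $\phi$ and $E$. If $\Phi\to\mathrm{id}$ and $V\circ\Phi\to V_0$ in $\CC^\infty$, then right-hand sides which are bounded in $\CC^\infty$, or tend to zero in $\CC^\infty$, have solutions with the same property.
\end{lem}

\begin{proof}
Pull back by $\Phi$ the form $\phi\,e^{-V}dx$ in case (i), and the contraction of $e^{-V}dx$ with $E$ in case (ii). We get a closed $k$-form $\vartheta$ on $B$, with $k=d$ or $k=d-1$. Its pullback to the sphere vanishes, and its integral is zero if $k=d$. We need a primitive of $\vartheta$ all of whose components vanish on the sphere.

Poincar\'e's homotopy formula gives a primitive $\varpi$, whose pullback to the sphere is closed. If $k=1$, this pullback is a constant, and we subtract it. If $k\ge2$, it is exact, by Stokes' theorem when $k=d$ and because $H^{d-2}(S^{d-1})=0$ when $k=d-1$. Extend its Hodge primitive radially with a cutoff, and subtract the differential of this extension from $\varpi$. Then $\varpi=dr\wedge\varpi'$ along the sphere, for some form $\varpi'$ on the sphere. Extend $\varpi'$ in the same way and subtract $d((r-R)\varpi')$, where $R$ is the radius of $B$.

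The result is the required primitive. Each operation is linear, continuous in $\CC^\infty$, and independent of $\Phi$ and $V$.
\end{proof}

\end{document}
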